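\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\id}{\mathrm{id}}
\newcommand{\unit}{\mathbf 1}
\newcommand{\bK}{\mathbf K}
\newcommand{\hK}{\widehat{\mathbf K}}
\newcommand{\bT}{\mathbf T}
\newcommand{\bD}{\mathbf D}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bN}{\mathbf N}
\newcommand{\bS}{\mathbf S}
\newcommand{\tEnd}{\widehat{\End}{}^\bullet}

\begin{document}

\title[A short proof of the Chinese Remainder Theorem]
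{A Short Proof of the Chinese Remainder Theorem for
Monoidal Triangulated Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakano, Vashaw and Yakimov proved a Chinese Remainder Theorem for the
Verdier quotients of a monoidal triangulated category (M$\Delta$C) by
pairwise coprime thick ideals. This paper gives a short proof that follows
the one for rings. Modulo the intersection of the ideals, and after
idempotent completion, the unit object splits as
$E_1 \oplus \cdots \oplus E_n$. The functor
$(X_j) \mapsto \bigoplus_j E_j \otimes X_j$ is then a quasi-inverse of the
canonical functor. A single argument covers the small and the big
categories and any number of ideals. It uses neither Brown representability
nor the Neeman--Thomason localization theorem, and one-sided duals suffice.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Monoidal triangulated categories and rings}
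In the tensor triangular geometry of Balmer \cite{Balmer}, and in its
noncommutative form due to Nakano, Vashaw and Yakimov \cite{NVY1}, a
monoidal triangulated category (M$\Delta$C) plays the role of a ring. Thick
ideals replace ideals, and Verdier quotients replace quotient rings. One
can ask which theorems about rings survive this translation, and also which
proofs do.

Let $I_1, \ldots, I_n$ be pairwise coprime ideals of a ring $R$. The
classical proof of the Chinese Remainder Theorem has two steps. First one
writes $1 = e_1 + \cdots + e_n$ with $e_j \in \bigcap_{k \neq j} I_k$. Then
one checks that $(x_j) \mapsto \sum_j e_j x_j$ is a well defined inverse of
the map $R/\bigcap_j I_j \to \bigoplus_j R/I_j$. The purpose of this paper
is to carry out the same two steps in an M$\Delta$C.

\subsection{Results in the paper}
We give a new proof of the main theorem of \cite{NVY}. The terminology is
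recalled in Sections \ref{background} and \ref{endo}.

\begin{theoremA}[{\cite[Theorem A]{NVY}}]
Let $\hK$ be a compactly generated M$\Delta$C with compact part $\bK$.
Suppose that $\bI_1, \ldots, \bI_n$ are pairwise coprime thick ideals of
$\bK$, and put $\bI := \bI_1 \cap \cdots \cap \bI_n$.
\begin{enumerate}
\item[(a)] The canonical functors
\[
\hK/\Loc(\bI) \longrightarrow \bigoplus_{j=1}^n \hK/\Loc(\bI_j)
\quad \mbox{and} \quad
(\bK/\bI)^\natural \longrightarrow \bigoplus_{j=1}^n (\bK/\bI_j)^\natural
\]
are equivalences of M$\Delta$Cs.
\item[(b)] There are isomorphisms of graded rings
\[
\End^\bullet_{\hK}(L_\bI \unit) \cong
\bigoplus_{j=1}^n \End^\bullet_{\hK}(L_{\bI_j} \unit),
\qquad
\tEnd_{\hK}(L_\bI \unit) \cong
\bigoplus_{j=1}^n \tEnd_{\hK}(L_{\bI_j} \unit).
\]
\end{enumerate}
\end{theoremA}

We split the unit object of the source category as
$E_1 \oplus \cdots \oplus E_n$, and show that both functors in (a) have the
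quasi-inverse
\[
(X_1, \ldots, X_n) \longmapsto
(E_1 \otimes X_1) \oplus \cdots \oplus (E_n \otimes X_n).
\]
As for rings, the verification needs only the universal property of a
quotient. Compactness is never used. In particular, the second equivalence
holds for every M$\Delta$C whose objects have one-sided duals, whether or
not it lies in a big category (Theorem \ref{tCRT}).

The proof in \cite[Section 3]{NVY} starts from Rickard's functors
$\Gamma_\bI$ and $L_\bI$, which come from Brown representability. It shows
that $L_\bI$ commutes with tensor products and that the localizations at
coprime ideals are orthogonal. It then invokes the identity
$\Loc(\bI_1) \cap \Loc(\bI_2) = \Loc(\bI_1 \cap \bI_2)$, inducts on $n$,
and reaches the small categories through the Neeman--Thomason description
of the compact objects of a quotient. None of these steps occurs below. The
functor $L_\bI$ appears only because part (b) is stated in terms of it.

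Another approach is through Mayer--Vietoris results. In the symmetric case
these are due to Balmer and Favi \cite{BF0,BF}. Krause
\cite[Theorem 1 and Lemma 3.3]{Krause2} proved a Mayer--Vietoris sequence
for two thick subcategories of an essentially small triangulated category,
provided that all morphisms between them factor through their
intersection; see also \cite[Section 1]{Krause3}. Thick ideals of a rigid
category have this property, and an argument of Vashaw shows that no
symmetry is required \cite[Proposition 4.2]{Krause2}. It follows that the
second functor in (a) is fully faithful for $n=2$. This route compares
morphisms in different quotients by means of localization sequences of
cohomological functors. Essential surjectivity, the case $n>2$ and the big
categories then need further arguments. An explicit inverse makes both the
comparison and these further arguments unnecessary.

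The mechanism that splits the unit object in Lemma \ref{lsplit} is not new.
It is the one in Balmer's proof of Carlson's connectedness theorem
\cite[Corollary 2.8 and Theorem 2.11]{Balmer2}, with supports replaced by
the factorization property of Krause and Vashaw. The link between
decompositions of the unit and products of symmetric tensor categories is
also well known, see e.g.\ \cite[Section 5.9]{Br}. Our contribution is the
observation that this one splitting, made directly in the quotient, yields
all of Theorem A. The lack of symmetry costs nothing: the canonical functor
is already monoidal, so one never has to prove that the objects $E_j$ are
central.

\subsection{Organization of the paper}
Section \ref{background} fixes the terminology and lists the standard facts
about quotients that are used. Part (a) of Theorem A is proved in Section
\ref{decomposition} and part (b) in Section \ref{endo}. Section
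\ref{examples} contains two examples.

\section{Background on monoidal triangulated categories}
\label{background}

\subsection{Monoidal triangulated categories and duals}
An {\em M$\Delta$C} is a triangulated category with a monoidal structure
$(\otimes, \unit)$ that is exact in each variable. We suppress the
associativity and unit constraints. Monoidal functors are strong monoidal,
and an {\em equivalence of M$\Delta$Cs} is an exact monoidal functor that
is an equivalence of categories. A finite direct sum of M$\Delta$Cs is the
product category, with all structure defined componentwise.

If $A$ has a left dual $A^*$ \cite[Section 2.10]{EGNO}, then the maps
$\ev \colon A^* \otimes A \to \unit$ and
$\coev \colon \unit \to A \otimes A^*$ satisfy
\begin{equation}
\label{zigzag}
(\id_A \otimes \ev) \circ (\coev \otimes\, \id_A) = \id_A.
\end{equation}
A right dual ${}^*\!A$ satisfies the mirror image of this identity.
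Monoidal functors preserve duals.

\subsection{Thick ideals}
For a class of objects $\mathcal S$, let $\thick(\mathcal S)$ be the
smallest thick subcategory containing it. In a category with set-indexed
coproducts, let $\Loc(\mathcal S)$ be the smallest localizing subcategory
containing it; localizing subcategories are thick. The preimage of a thick
subcategory under an exact functor is thick, which gives the following
principle.
\begin{enumerate}
\item[(P)] An exact functor that sends $\mathcal S$ into a thick
subcategory sends $\thick(\mathcal S)$ into it as well. If the functor
preserves coproducts, the same holds for $\Loc(\mathcal S)$ and localizing
subcategories.
\end{enumerate}

A {\em thick ideal} of an M$\Delta$C, $\bK$, is a thick subcategory that is
stable under tensoring with any object on either side. Thick ideals $\bI$
and $\bJ$ are {\em coprime} if the only thick ideal containing both is
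$\bK$. By (P), $\thick(\bI \cup \bJ)$ is an ideal. Hence coprime ideals
satisfy
\begin{equation}
\label{coprime}
\unit \in \thick(\bI \cup \bJ).
\end{equation}

As in \cite{NVY}, an M$\Delta$C, $\hK$, is {\em compactly generated} if it
is so as a triangulated category, $\otimes$ preserves coproducts, and the
compact objects form a monoidal subcategory $\bK$ in which every object has
left and right duals. Apart from the duals, we use only the following
property.
\begin{enumerate}
\item[(G)] $\bK$ is a full monoidal triangulated subcategory of an
M$\Delta$C, $\hK$, which has set-indexed coproducts; $\otimes$ preserves
them in each variable; and $\hK = \Loc(\bK)$.
\end{enumerate}
Under (G), if $\bI$ is a thick ideal of $\bK$, then $\Loc(\bI)$ is a thick
ideal of $\hK$, by (P) applied to each variable of $\otimes$ in turn.

\subsection{Verdier quotients and idempotent completions}
The {\em idempotent completion} $\bT^\natural$ of an M$\Delta$C, $\bT$, has
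as objects the pairs $(A,e)$ with $e = e^2 \in \End(A)$. A morphism
$(A,e) \to (A',e')$ is a map $f \colon A \to A'$ with $f = e'fe$.

If $\bN$ is a thick ideal of $\bT$, then $\otimes$ descends to the Verdier
quotient $\bT/\bN$ and extends to $(\bT/\bN)^\natural$. Both are
M$\Delta$Cs, and the canonical functor
$q \colon \bT \to (\bT/\bN)^\natural$ is exact and monoidal. So is the
canonical functor $(\bT/\bN)^\natural \to (\bT/\bN')^\natural$ for a thick
ideal $\bN' \supseteq \bN$. We need three standard facts, none of which
involves the tensor product.
\begin{enumerate}
\item[(Q1)] An exact functor from $\bT$ to an idempotent complete
triangulated category that annihilates $\bN$ is isomorphic to $H q$ for an
exact functor $H$ on $(\bT/\bN)^\natural$; see
\cite[Theorem 2.1.8]{Neeman} and \cite[Theorem 1.5]{BS}.
\item[(Q2)] If $H$ and $H'$ are functors on $(\bT/\bN)^\natural$ with
$Hq \cong H'q$, then $H \cong H'$. Indeed, a family of isomorphisms that is
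natural for the morphisms of $\bT$ is natural for fractions, and it
restricts to the images of idempotents.
\item[(Q3)] If $\bT$ has set-indexed coproducts and $\bN$ is localizing,
then $\bT/\bN$ has set-indexed coproducts \cite[Corollary 3.2.11]{Neeman},
so its idempotents split \cite[Proposition 1.6.8]{Neeman}. Thus
$\bT/\bN \to (\bT/\bN)^\natural$ is an equivalence.
\end{enumerate}

\section{The decomposition of Verdier quotients}
\label{decomposition}
In this section we prove Theorem A(a) under weaker hypotheses.

\subsection{Statement of the theorem}
Fix an M$\Delta$C, $\bK$, and pairwise coprime thick ideals
$\bI_1, \ldots, \bI_n$ of $\bK$. The case $n=1$ is trivial, so let
$n \geq 2$. Put
\[
\bI := \bigcap_{k} \bI_k
\quad \mbox{and} \quad
\bJ_j := \bigcap_{k \neq j} \bI_k .
\]
Note that $\bJ_j \cap \bI_j = \bI$, and that $\bJ_j \cap \bJ_k = \bI$ for
$j \neq k$.

\begin{theorem}
\label{tCRT}
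Assume that every object of $\bK$ has a left or a right dual.
\begin{enumerate}
\item[(a)] The canonical functor
$(\bK/\bI)^\natural \to \bigoplus_j (\bK/\bI_j)^\natural$ is an equivalence
of M$\Delta$Cs.
\item[(b)] If $\bK \subseteq \hK$ satisfies {\rm (G)}, then so is the
canonical functor $\hK/\Loc(\bI) \to \bigoplus_j \hK/\Loc(\bI_j)$.
\end{enumerate}
\end{theorem}

\subsection{Auxiliary lemmas}
The two lemmas provide the analogue of the equation
$1 = e_1 + \cdots + e_n$.

\begin{lemma}
\label{lgenerate}
The unit object lies in $\bJ := \thick(\bJ_1 \cup \cdots \cup \bJ_n)$.
\end{lemma}

\begin{proof}
Fix an order on the pairs $i<k$, and consider a product
\[
A = \bigotimes_{i<k} A_{ik}
\quad \mbox{with} \quad A_{ik} \in \bI_i \cup \bI_k .
\]
For each pair $i<k$, the object $A$ lies in $\bI_i$ or in $\bI_k$, because
one of its factors does. So $A$ lies in all but at most one of the ideals
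$\bI_1, \ldots, \bI_n$, and therefore $A \in \bJ$. Applying (P) to one
factor at a time, we see that $A \in \bJ$ for all choices of
$A_{ik} \in \thick(\bI_i \cup \bI_k)$. By \eqref{coprime} we may take every
$A_{ik}$ to be $\unit$.
\end{proof}

\begin{lemma}
\label{lsplit}
In the setting of Theorem \ref{tCRT}, let $q \colon \bK \to \bD$ be an
exact monoidal functor to an idempotent complete M$\Delta$C, with
$q(\bI) = 0$. Then in $\bD$,
\[
\unit \cong E_1 \oplus \cdots \oplus E_n
\quad \mbox{for some} \quad E_j \in \bS_j := \thick(q(\bJ_j)).
\]
\end{lemma}

\begin{proof}
Let $X = q(A)$ and $Y = q(B)$, where $A \in \bJ_j$, $B \in \bJ_k$ and
$j \neq k$. If $A$ has a left dual, then by \eqref{zigzag} every morphism
$f \colon X \to Y$ equals the composite
\[
X \xrightarrow{\coev \otimes\, \id} X \otimes X^* \otimes X
\xrightarrow{f \otimes \id \otimes \id} Y \otimes X^* \otimes X
\xrightarrow{\id \otimes \ev} Y .
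\]
The third object is zero, since
$B \otimes A^* \otimes A \in \bJ_k \cap \bJ_j = \bI$. Hence $f = 0$. If $A$
has a right dual, use $A \otimes {}^*\!A \otimes B$ instead. As $\bJ_j$ and
$\bJ_k$ are closed under shifts, the long exact sequences for $\Hom$ give
$\Hom_\bD(\bS_j, \bS_k) = 0$.

Let $\bS$ be the full subcategory of objects isomorphic to
$X_1 \oplus \cdots \oplus X_n$ with $X_j \in \bS_j$. It is closed under
shifts, and every morphism between two such sums is diagonal. The cone of a
diagonal morphism is the sum of the cones of its entries. The image of a
diagonal idempotent is the sum of the images of its entries, which exist
because $\bD$ is idempotent complete. Hence $\bS$ is thick. It contains
every $q(\bJ_j)$, so it contains $\unit$ by Lemma \ref{lgenerate} and (P).
\end{proof}

\subsection{Proof of the decomposition theorem}
\begin{proof}[Proof of Theorem \ref{tCRT}]
We prove both parts at once. Let $(\bT, \bN, \bN_j)$ stand for
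$(\bK, \bI, \bI_j)$ in (a) and for $(\hK, \Loc(\bI), \Loc(\bI_j))$ in (b).
Put $\bD := (\bT/\bN)^\natural$ and $\bD_j := (\bT/\bN_j)^\natural$, with
canonical functors
\[
q \colon \bT \to \bD, \qquad F_j \colon \bD \to \bD_j, \qquad
q_j = F_j\, q \colon \bT \to \bD_j .
\]
The functor $F := (F_1, \ldots, F_n) \colon \bD \to \bigoplus_j \bD_j$ is
exact and monoidal. It suffices to find a quasi-inverse of $F$, because in
case (b) the idempotent completions change nothing, by (Q3).

Apply Lemma \ref{lsplit} to the restriction of $q$ to $\bK$. We claim that
the resulting objects $E_j \in \bD$ satisfy
\begin{equation}
\label{E}
E_j \otimes q(\bN_j) = 0, \qquad
F_k(E_j) = 0 \;\; \mbox{for } k \neq j, \qquad
F_j(E_j) \cong \unit .
\end{equation}
By (P), the first two statements may be checked with $q(A)$ in place of
$E_j$, where $A \in \bJ_j$. We have
$A \otimes \bI_j \subseteq \bJ_j \cap \bI_j = \bI$, and hence
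$A \otimes \bN_j \subseteq \bN$, using (P) in case (b). This gives the
first statement. The second holds because $A \in \bI_k$. The third follows
from the second by applying $F_j$ to $\unit \cong \bigoplus_k E_k$.

By the first statement and (Q1), there are exact functors
\[
G_j \colon \bD_j \to \bD
\quad \mbox{with} \quad G_j\, q_j \cong E_j \otimes q(-).
\]
Set $G(X_1, \ldots, X_n) := \bigoplus_j G_j(X_j)$. Using \eqref{E}, we
obtain isomorphisms of functors on $\bT$:
\begin{align*}
G F q &= \bigoplus_j G_j\, q_j
\cong \Big( \bigoplus_j E_j \Big) \otimes q(-) \cong q, \\
F_k\, G_j\, q_j &\cong F_k(E_j) \otimes q_k(-) \cong
\begin{cases}
q_j & \mbox{if } k = j, \\
0 & \mbox{if } k \neq j.
\end{cases}
\end{align*}
By (Q2), the first line gives $GF \cong \id$. The second gives
$F_j G_j \cong \id$ and $F_k G_j \cong 0$ for $k \neq j$, that is,
$FG \cong \id$.
\end{proof}

In the setting of Theorem A, the objects of $\bK$ have duals and (G) holds.
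So Theorem A(a) is proved.

\section{The decomposition of endomorphism rings}
\label{endo}
In this section we deduce Theorem A(b), keeping the notation of that
theorem.

\subsection{Extended endomorphism rings and localization}
For an object $A$ of a triangulated category $\bT$, composition makes
\[
\tEnd_\bT(A) := \bigoplus_{m \in \mathbb Z} \Hom_\bT(A, \Sigma^m A)
\]
a graded ring, the {\em Tate extended endomorphism ring} of $A$. Its part
in degrees $m \geq 0$ is the {\em extended endomorphism ring}
$\End^\bullet_\bT(A)$. A fully faithful exact functor induces isomorphisms
on these rings.

For a thick ideal $\bJ$ of $\bK$, the functor $L_\bJ$ is by definition
$R_\bJ Q_\bJ$, where $Q_\bJ \colon \hK \to \hK/\Loc(\bJ)$ is the quotient
functor and $R_\bJ$ is its right adjoint. A right adjoint of a quotient
functor is fully faithful \cite[Proposition I.1.3]{GZ}, and an adjoint of
an exact functor is exact \cite[Lemma 5.3.6]{Neeman}. Thus $R_\bJ$ induces
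an isomorphism of graded rings
\begin{equation}
\label{end-quot}
\tEnd_{\hK/\Loc(\bJ)}(\unit) \cong \tEnd_{\hK}(L_\bJ \unit).
\end{equation}

\subsection{Proof of Theorem A(b)}
The equivalence of Theorem \ref{tCRT}(b) is exact and sends $\unit$ to
$(\unit, \ldots, \unit)$. Together with \eqref{end-quot}, it gives
isomorphisms of graded rings
\[
\tEnd_{\hK}(L_\bI \unit)
\cong \tEnd_{\hK/\Loc(\bI)}(\unit)
\cong \bigoplus_{j=1}^n \tEnd_{\hK/\Loc(\bI_j)}(\unit)
\cong \bigoplus_{j=1}^n \tEnd_{\hK}(L_{\bI_j} \unit).
\]
Restriction to nonnegative degrees gives the statement for $\End^\bullet$.
\qed

\section{Examples}
\label{examples}
Lemma \ref{lsplit} uses idempotent completeness and duals. Two familiar
categories show that neither can be removed from Theorem \ref{tCRT}(a). Let
$\Bbbk$ be a field.

\subsection{Perfect complexes on two crossing lines}
Let $\bK$ be the derived category of perfect complexes over
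$R = \Bbbk[x,y]/(xy)$. Let $\bI_1$ and $\bI_2$ consist of the complexes
that become acyclic on inverting $x$ and $y$, respectively. Then
$\cone(x) \in \bI_1$ and $\cone(y) \in \bI_2$. By the octahedral axiom,
$\cone(xy) \cong R \oplus \Sigma R$ lies in $\thick(\bI_1 \cup \bI_2)$, so
the two ideals are coprime. The map $x+y$ is invertible in $\bK/\bI$, and
applying $F$ shows that
\[
E_1 \cong \Big( \unit, \frac{x}{x+y} \Big)
\quad \mbox{and} \quad
E_2 \cong \Big( \unit, \frac{y}{x+y} \Big).
\]
A perfect complex isomorphic to $E_1$ in $(\bK/\bI)^\natural$ would have
Euler characteristic $1$ where $x \neq 0$ and $0$ where $y \neq 0$. This is
impossible, since $\Spec R$ is connected. Hence
$\bK/\bI \to \bK/\bI_1 \oplus \bK/\bI_2$ is not essentially surjective.

\subsection{Representations of a quiver}
Let $\bK$ be the bounded derived category of finite dimensional
representations of the quiver $1 \to 2$ over $\Bbbk$, with the vertexwise
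tensor product. Let $\bI_j$ consist of the complexes that are acyclic at
the vertex $j$. These are proper thick ideals with zero intersection. They
are coprime because $\unit$ is an extension of the two simple
representations. Since $\End(\unit) = \Bbbk$, the unit object is
indecomposable in $\bK^\natural$. So the conclusion of Theorem
\ref{tCRT}(a) can fail without the assumption on duals.

\end{document}
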